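# Backdoors to β-Acyclicity: Chordal Bipartite and Strongly Chordal Vertex Deletion Are Fixed-Parameter Tractable

Claude

*Autonomous unpublished manuscript*

**Abstract.** A CNF formula is β-acyclic if its incidence graph is chordal bipartite. The models of such a formula can be counted in polynomial time, even when the incidence graph is dense. To extend this to nearly β-acyclic formulas, one has to find a small backdoor to the class. Ordyniak, Paulusma and Szeider proved that finding a strong backdoor is W[2]-hard, and they asked whether finding a deletion backdoor is fixed-parameter tractable.

In this paper we answer their question affirmatively. A deletion backdoor of size at most $k$ can be found in time $2^{O(k\log k)}n^{O(1)}$, and models can be counted within the same bound. The algorithm solves a more general transversal problem for long induced cycles. As a consequence, we can also decide in time $2^{O(k\log k)}n^{O(1)}$ whether deleting at most $k$ vertices makes an arbitrary graph chordal bipartite, or makes it strongly chordal.

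## 1 Introduction

Many hard problems become easy on acyclic inputs. For propositional satisfiability (SAT) and model counting (#SAT), a particularly generous notion of acyclicity is *β-acyclicity* [9]. It allows cycles in the incidence graph, provided that every cycle of length at least six has a chord. Both problems can be solved in polynomial time on β-acyclic formulas [17, 3].

A single induced cycle of length six already excludes a formula from this class. One would like to locate the few variables responsible for such defects, try all their values, and solve what remains in polynomial time. Such a set of variables is a *backdoor* [19]. The difficulty is to find it.

### 1.1 Contribution

Our setting parallels the one that Fichte and Szeider [11] studied for answer set programming. For their acyclicity-based target classes, strong backdoors are hard to detect. They therefore pass to *deletion* backdoors, which are just as easy to evaluate, and detect these by solving cycle transversal problems. We study deletion backdoors to β-acyclic formulas, which they do not consider.

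The cycles to be hit are now the *induced* cycles of length at least six. The feedback vertex set algorithms used in [11] do not handle this family, so the main work is a new transversal algorithm. It gives the following results, each with running time $2^{O(k\log k)}n^{O(1)}$.

1. We can find a deletion backdoor of size at most $k$ to β-acyclicity, if one exists, and count the models of the formula (Corollary 3.1). The backdoor may be restricted to variables, or it may also contain clauses.
2. We can decide whether a graph becomes chordal bipartite after deleting at most $k$ vertices (Theorem 6.1).
3. We can decide whether a graph becomes strongly chordal after deleting at most $k$ vertices (Theorem 6.2).

The first two results settle the question of Ordyniak, Paulusma and Szeider [17]. To our knowledge, no fixed-parameter algorithm was known for any of the three problems. Exhaustive search takes time $n^{k+O(1)}$.

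### 1.2 Background and Related Work

*β-Acyclic Formulas.* Ordyniak, Paulusma and Szeider [17] gave the polynomial-time algorithm for SAT and studied several measures of distance from the class. They showed that strong backdoor detection is W[2]-hard, and that SAT is W[1]-hard when parameterized by β-hypertree width. They left deletion backdoor detection open and pointed out its connection to chordal bipartite vertex deletion. Brault-Baron, Capelli and Mengel [3] extended the polynomial-time result to #SAT.

*Backdoors.* Backdoors were introduced by Williams, Gomes and Selman [19]; see [12] for a survey. Among target classes defined by the incidence graph, forests and classes of bounded treewidth have received the most attention [13]. Recent results include fixed-parameter tractability for strong backdoors to forests [1] and a linear-time algorithm for SAT via treewidth backdoors [7]. These classes are sparse, and a β-acyclic formula can be arbitrarily far from all of them (Section 7).

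*Vertex Deletion Problems.* Deletion to a class with finitely many forbidden induced subgraphs is fixed-parameter tractable [4]. With infinitely many, the answer depends on the class. Deletion is fixed-parameter tractable for chordal graphs [16, 6], interval graphs [5], distance-hereditary graphs [8] and bipartite permutation graphs [2]. It is W[2]-hard for weakly chordal graphs and for perfect graphs [14]. Chordal bipartite graphs are exactly the bipartite weakly chordal graphs, so they lie between known tractable and known hard cases.

### 1.3 Prior Work and Paper Organization

We borrow two algorithmic ideas. The first is iterative compression [18]. The second comes from the algorithm of Cao and Marx [6] for chordal editing, which builds on [16]: divide a shortest hole into few segments, and cut a segment by a minimum separator. The distinction between vertices that see little of a shortest hole and vertices that see all of it is also familiar from the chordal setting [6, 15].

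Our setting differs in that four-cycles are allowed. The vertices adjacent to every second vertex of a hole need not form a clique, and they may connect distant parts of the hole in many ways. The treatment of these vertices is the new part of the proof, together with a symmetry argument that covers strongly chordal graphs.

Section 2 fixes notation. Section 3 deals with backdoor evaluation and states the main theorem. Section 4 describes the graph around a shortest hole, and Section 5 proves the main theorem. Section 6 derives the results on graphs, and Section 7 compares the parameter with others.

## 2 Preliminaries

### 2.1 Graphs

Graphs are finite, simple and undirected. For a vertex set $A$, we write $N[A]$ for $A$ together with all its neighbors. We call $A$ *connected* if $G[A]$ is connected. We identify paths and cycles with their vertex sets when convenient.

A *hole* is an induced cycle of length **at least five**. A graph is *chordal bipartite* if it has no triangle and no hole. Such a graph is bipartite, because a shortest odd cycle is induced. The class is closed under taking induced subgraphs.

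Most holes in this paper are obtained from the following lemma.

**Lemma 2.1 (Closing).** *Let $q_1q_2q_3q_4$ be an induced path. Let $U$ be a connected set that contains $q_1$ and $q_4$ but neither $q_2$ nor $q_3$. If no vertex of $U\setminus\{q_1,q_4\}$ is adjacent to $q_2$ or $q_3$, then $G[U\cup\{q_2,q_3\}]$ contains a hole.*

*Proof.* A shortest path from $q_1$ to $q_4$ in $G[U]$ is induced and has at least two edges. Together with $q_2$ and $q_3$ it forms a hole. ∎

Every hole consists of an induced path $q_1q_2q_3q_4$ and a path from $q_4$ to $q_1$ whose interior avoids $N[\{q_2,q_3\}]$. Hence a shortest hole can be found in polynomial time, by one breadth-first search for each induced path on four vertices.

### 2.2 Formulas

A *formula* is a list of clauses, none of which contains a variable in both signs. Its *incidence graph* $I(F)$ has the variables and clauses as vertices, and joins each clause to the variables occurring in it. The formula $F$ is *β-acyclic* if $I(F)$ is chordal bipartite.

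For a partial assignment $\tau$, we obtain $F[\tau]$ by removing the satisfied clauses, the false literals and the assigned variables. Thus $I(F[\tau])$ is an induced subgraph of $I(F)$.

**Proposition 2.1 (Brault-Baron, Capelli and Mengel [3]).** *The number of models of a β-acyclic formula can be computed in polynomial time.*

### 2.3 Parameterized Complexity

A problem with input size $n$ and parameter $k$ is *fixed-parameter tractable* if it can be solved in time $f(k)\,n^{O(1)}$ for a computable function $f$. Hardness for W[1] or W[2] is the standard evidence against such an algorithm. Our results do not depend on any complexity assumption.

## 3 Backdoors to β-Acyclicity

### 3.1 Deletion Backdoors

**Definition 3.1.** A set $X$ of variables and clauses of $F$ is a *deletion backdoor* if $I(F)-X$ is chordal bipartite. A set $X$ of variables is a *strong backdoor* if $F[\tau]$ is β-acyclic for every assignment $\tau$ to $X$.

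A deletion backdoor that consists of variables is a strong backdoor, since $I(F[\tau])$ is an induced subgraph of $I(F)-X$.

**Example 3.1.** For $r\ge 4$, let $F$ consist of the clauses $x_i\vee\neg x_{i+1}$, with indices modulo $r$, and the clause $w=x_1\vee\dots\vee x_r$. The variables and the binary clauses form a hole of length $2r$. The set $\{x_1\}$ is a deletion backdoor, although about $r/2$ variables must be deleted to turn $I(F)$ into a forest. The set $\{w\}$ is not a deletion backdoor.

### 3.2 Backdoor Evaluation

**Theorem 3.1.** *Given a formula $F$ of size $n$ and a deletion backdoor $X$, the models of $F$ can be counted in time $2^{|X|}n^{O(1)}$.*

*Proof.* Let $X_v$ and $X_c$ be the variables and the clauses in $X$. Let $F'$ be $F$ without the clauses of $X_c$, over the same variables. For an assignment $\tau$ to $X_v$ and a set $B\subseteq X_c$, let $N(\tau,B)$ count the models of $F'$ that extend $\tau$ and falsify every clause in $B$. By inclusion–exclusion, the number of models of $F$ is
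$$\sum_{\tau}\ \sum_{B\subseteq X_c}(-1)^{|B|}\,N(\tau,B).$$

Falsifying a clause fixes all its variables. If these requirements contradict each other or $\tau$, then $N(\tau,B)=0$. Otherwise they extend $\tau$ to a partial assignment $\tau_B$, and $N(\tau,B)$ is the number of models of $F'[\tau_B]$. The incidence graph of this formula is an induced subgraph of $I(F)-X$, so Proposition 2.1 applies. The sum has $2^{|X|}$ terms. ∎

### 3.3 Backdoor Detection

We state the detection problem in a form that covers all our applications.

**Definition 3.2.** A *mirror* of a graph $G$ is an automorphism $\sigma$ such that $\sigma\circ\sigma$ is the identity and, for every vertex $v$, the vertices $v$ and $\sigma(v)$ are equal or adjacent. The sets $\{v,\sigma(v)\}$ are its *orbits*.

For a vertex set $X$, let $\widehat X=X\cup\sigma(X)$, and let $\operatorname{cost}(X)$ be the number of orbits that meet $X$. We call $X$ *symmetric* if $X=\widehat X$.

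The identity is always a mirror, and for it the cost of a set is its size. Other mirrors are needed only for strongly chordal graphs.

> **Symmetric Hole Transversal**
>
> *Given:* A graph $G$, a mirror $\sigma$, a symmetric set $D$ of vertices, and an integer $k$.
>
> *Parameter:* The integer $k$.
>
> *Task:* Find a symmetric set $X\subseteq D$ of cost at most $k$ such that $G-X$ is chordal bipartite, or report that there is none.

We call such a set $X$ a *solution*. A solution has at most $2k$ vertices.

**Theorem 3.2.** *Symmetric Hole Transversal can be solved in time $2^{O(k\log k)}n^{O(1)}$.*

The proof occupies Sections 4 and 5. Take $G=I(F)$ with the identity as mirror, and let $D$ consist of the variables, or of all vertices. Together with Theorem 3.1 this gives the following result.

**Corollary 3.1.** *In time $2^{O(k\log k)}n^{O(1)}$ we can decide whether a formula has a deletion backdoor of size at most $k$. If it does, we can find one and count the models of the formula within the same time. This also holds if the backdoor must consist of variables only.*

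## 4 The Graph Around a Shortest Hole

Throughout this section, $G$ is a triangle-free graph and $Z$ is a vertex set such that $G-Z$ is chordal bipartite. Moreover, $C$ is a shortest hole of $G$, and its length $\ell$ is at least $8$. The mirror plays no role here.

### 4.1 Hubs

**Definition 4.1.** A *hub* is a vertex with at least three neighbors on $C$. The set of hubs is denoted by $W$.

No vertex of $C$ is a hub. In Example 3.1 the clause $w$ is a hub.

**Lemma 4.1.** *If there is a hub, then $\ell$ is even, and every hub is adjacent to exactly every second vertex of $C$. Say that two hubs have the same* type *if they have the same neighbors on $C$. Then two distinct hubs are adjacent if and only if their types differ.*

*Proof.* The neighbors of a hub $w$ cut $C$ into at least three arcs. Each arc has length at least $2$, as $G$ is triangle-free, and therefore has length at most $\ell-4$. An arc of length at least $3$ would form with $w$ a hole shorter than $C$. So every arc has length $2$.

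Hubs of the same type have a common neighbor and are therefore nonadjacent. Now write $C=c_0c_1\dots c_{\ell-1}$. Let $w$ be adjacent to the even vertices and $w'$ to the odd ones. If $w$ and $w'$ were nonadjacent, then $w\,c_0\,c_1\,w'\,c_5\,c_4$ would be a hole of length $6<\ell$. ∎

### 4.2 Levels

The hole $C$ meets $Z$, so $C-Z$ consists of at most $|Z|$ induced paths. For the rest of this section we fix one of them, $P=p_1\dots p_m$. Let $G_P$ be the component of $G-(Z\cup W)$ that contains $P$. This graph is chordal bipartite.

**Definition 4.2.** The *level* of a vertex $v$ of $G_P$ is the least index $i$ for which the distance from $v$ to $p_i$ in $G_P$ is minimum. Let $V_i$ be the set of vertices of level $i$. For an interval $I\subseteq[1,m]$ of integers, let $R_I=\bigcup_{i\in I}V_i$.

**Lemma 4.2.**

1. *Each $V_i$ is connected and contains $p_i$. Hence each $R_I$ is connected.*
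2. *A vertex of $V_i\setminus\{p_i\}$ has no neighbor on $P$ except possibly $p_i$ and $p_{i+2}$.*
3. *The levels of two adjacent vertices of $G_P$ differ by at most $4$.*

*Proof.* (1) If $v\in V_i\setminus\{p_i\}$, then the next vertex on a shortest path from $v$ to $p_i$ also has level $i$.

(2) Such a vertex is not a hub, so it has at most two neighbors on $P$. If it has any, the one with least index is $p_i$. A second neighbor $p_j$ yields an induced cycle of length $j-i+2$ in $G_P$. This length must be $4$.

(3) Suppose that an edge joins $V_i$ and $V_j$, where $j\ge i+5$. The set
$$U=V_i\cup\{p_{i+1},p_{i+2}\}\cup V_j\cup\{p_{i+5},\dots,p_j\}$$
is connected. By (2), Lemma 2.1 applies to $U$ and the path $p_{i+2}p_{i+3}p_{i+4}p_{i+5}$. It gives a hole in $G_P$, a contradiction. ∎

### 4.3 Clean and Free Intervals

**Definition 4.3.** An interval $I\subseteq[1,m]$ is *dirty* if $G[R_I\cup T]$ contains a hole for some $T\subseteq Z\cup W$ with $|T|\le2$. Otherwise it is *clean*. A clean interval $I$ is *free* if no vertex of $R_I$ has a neighbor in $Z\setminus W$.

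Subintervals of clean intervals are clean. In polynomial time we can test whether an interval is dirty and, if it is, find a witness $T$.

**Lemma 4.3.** *Let $I$ be clean and let $z\in Z\setminus W$. The neighbors of $z$ in $R_I$ have at most nine different levels.*

*Proof.* Otherwise $z$ has neighbors in $V_i$ and $V_j$, where $i,j\in I$ and $j\ge i+9$. Since $z$ has at most two neighbors on $C$, there is a $t\in\{i+3,i+5,i+7\}$ such that $z$ is adjacent to neither $p_t$ nor $p_{t+1}$. Put
$$U=V_i\cup\{p_i,\dots,p_{t-1}\}\cup\{z\}\cup V_j\cup\{p_{t+2},\dots,p_j\}.$$
By Lemma 4.2, Lemma 2.1 applies to $U$ and the path $p_{t-1}p_tp_{t+1}p_{t+2}$. It gives a hole in $G[R_I\cup\{z\}]$, although $I$ is clean. ∎

Let $I$ be an interval and let $i<j$ lie in $I$. A set *spans* $(i,j)$ if it is a connected subset of $R_I$ that contains a vertex of level at most $i$ and a vertex of level at least $j$. The next lemma says that such a set cannot stay away from a hub, or from another such set.

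**Lemma 4.4.** *Let $I$ be clean, and let $i,j\in I$ with $j\ge i+20$. Let $Q$ span $(i,j)$. Let $A$ either span $(i,j)$ or consist of a single hub. Then $Q\cap N[A]\ne\emptyset$.*

*Proof.* Suppose not. Passing to a subset, we may assume that $Q$ is an induced path that starts at level at most $i$ and ends at level at least $j$. Let
$$L=R_{I\cap[1,\,i+1]}\qquad\text{and}\qquad M=R_{I\cap[j-1,\,m]}.$$
These sets are connected and contain the first and the last vertex of $Q$, respectively. Both meet $N[A]$. If $A$ is a hub, this holds because the hub is adjacent to one of $p_i,p_{i+1}$ and to one of $p_{j-1},p_j$.

Let $q_1$ be the last vertex of $Q$ whose level is at most $i+5$. By Lemma 4.2(3), it is followed by at least three vertices $q_2,q_3,q_4$, and the levels of $q_2$ and $q_3$ lie in $[i+6,i+13]$. So $q_2$ and $q_3$ lie outside $N[L\cup M]$. By assumption they also lie outside $N[A]$.

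The set $U=(Q\setminus\{q_2,q_3\})\cup L\cup A\cup M$ is connected. Lemma 2.1 gives a hole in $G[R_I\cup A]$, although $I$ is clean. ∎

We can now describe every hole that passes through the middle of a free interval.

**Lemma 4.5.** *Let $I=[a,b]$ be free, let $y$ have a level in $[a+30,b-30]$, and let $H$ be a hole of $G$ that contains $y$. Then one of the following holds.*

1. *The two neighbors of $y$ on $H$ are hubs of the same type.*
2. *$H$ contains a path $Q\subseteq R_I$ through $y$ that starts at level at most $a+3$ and ends at level at least $b-3$.*

*Proof.* The hole $H$ is not contained in $R_I$. Starting at $y$, follow $H$ in each of the two directions up to the first vertex outside $R_I$. Call this vertex the *exit* in that direction. Let $Q$ be the path consisting of $y$ and all vertices passed before the exits.

Since $I$ is free, each exit is a hub, or a *left exit* of level less than $a$, or a *right exit* of level greater than $b$. Let $B$ be the set of vertices passed strictly between $y$ and an exit. By Lemma 4.2(3), the set $B$ spans $(a+3,a+26)$ if the exit is a left exit, and spans $(b-26,b-3)$ if it is a right exit. As $H$ is induced, the only vertices of $H\setminus B$ with a neighbor in $B$ are $y$ and that exit.

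Lemma 4.4 therefore rules out two left exits, and it rules out two right exits. It also rules out that exactly one exit is a hub. If there is one left exit and one right exit, then (2) holds.

It remains to consider the case where the exits are hubs $w$ and $w'$. If they were equal or adjacent, then $H$ would lie in $R_I\cup\{w,w'\}$, which is impossible as $I$ is clean. So they are distinct and nonadjacent, and by Lemma 4.1 they have the same type. If $Q=\{y\}$, then (1) holds.

Suppose that $Q$ has at least two vertices, and let $q$ be its end next to $w$. The path $Q-q$ contains no neighbor of $w$. By Lemma 4.4 its levels differ by at most $19$, so the levels on $Q$ differ by at most $23$. Since $y\in Q$, all of them are at least $a+7$.

One of $p_a,p_{a+1}$ is adjacent to both $w$ and $w'$, and it has no neighbor on $Q$. Together with $w$, $Q$ and $w'$, it forms a hole in $G[R_I\cup\{w,w'\}]$. This contradicts the cleanness of $I$. ∎

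## 5 Deletion Backdoor Detection

### 5.1 A Small Set of Candidates

The next lemma uses a known transversal $Z$ to restrict the search for a solution. The set $Z$ may cost more than $k$, and it need not lie in $D$.

**Lemma 5.1.** *Let $(G,\sigma,D,k)$ be an instance with $k\ge1$ in which $G$ is not chordal bipartite. Given a set $Z$ such that $G-Z$ is chordal bipartite, we can compute in polynomial time a set $S$ of $O(k|Z|^2)$ vertices with the following property. If there is a solution, then some solution meets $S$.*

We construct $S$ in this subsection and complete the proof in the next.

If $G$ has a triangle, let $S$ be that triangle. Otherwise compute a shortest hole $C$, of length $\ell$. If $\ell<8k+8$, let $S=C$. In both cases every solution meets $S$. So assume that $\ell\ge 8k+8$. Section 4 now applies, and we treat each component $P$ of $C-Z$ in three steps.

*Step 1: dirty intervals.* The greedy algorithm for piercing intervals finds either $2k+1$ pairwise disjoint dirty intervals, or at most $2k$ indices that meet every dirty interval.

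In the first case, let $S$ be the union of witnesses $T$ for these intervals, and stop. This is correct for the following reason. A solution has at most $2k$ vertices, so it misses $R_I$ for one of the intervals $I$. It meets the hole in $G[R_I\cup T]$, and hence it meets $T$.

In the second case, *mark* the indices found. The unmarked indices form at most $2k+1$ clean intervals.

*Step 2: neighbors of $Z$.* Within each of these clean intervals, mark every level that contains a neighbor of a vertex in $Z\setminus W$. By Lemma 4.3, the total number of marked indices is now at most $2k+9|Z|(2k+1)$. Every maximal interval of unmarked indices is free. Call such an interval $I=[a,b]$ a *segment* if $b-a\ge120$, and call $[a+60,b-60]$ its *core*.

*Step 3: cuts.* A *cut* of a segment $I=[a,b]$ is a set
$$Y\subseteq D\cap R_{[a+30,\,b-30]}$$
that separates $p_a$ from $p_b$ in $G[R_I]$. Every cut is nonempty, since $R_I$ is connected. If $I$ has a cut, compute one of minimum cost and call it $Y_I$.

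This takes polynomial time. In $G[R_I]$, contract every two-element orbit that is contained in $R_{[a+30,b-30]}$. Give capacity $1$ to the nodes that come from $D\cap R_{[a+30,b-30]}$ and infinite capacity to all others. Then compute a minimum vertex separator between $p_a$ and $p_b$. The two vertices of an orbit are adjacent, so contraction does not change which sets of nodes separate. Moreover, adding to a cut the mirror images of its vertices that lie in $R_{[a+30,b-30]}$ does not change its cost. The separator therefore corresponds to a cut of minimum cost.

If the construction never stops in Step 1, let $S$ consist of

- every vertex of $C$ that is not of the form $p_i$ with $i$ in the core of a segment, and
- one vertex of $Y_I$ for every segment $I$ that has a cut.

There are at most $|Z|$ paths $P$. Each has $O(k|Z|)$ marked indices and $O(k|Z|)$ maximal unmarked intervals, and each of these intervals contributes at most $121$ vertices. Hence $|S|=O(k|Z|^2)$.

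### 5.2 Exchanging Cuts

*Proof of Lemma 5.1.* Let $X$ be a solution of minimum cost, and suppose that it misses $S$. Since $X$ meets $C$, it contains a vertex $x=p_i$ with $i$ in the core of a segment $I=[a,b]$. Put $K=R_{[a+30,b-30]}$. We define a set $Y\subseteq X\cap K$ and a symmetric set $X'\subseteq D$, distinguishing two cases.

- **Case A: $X\cap K$ is a cut of $I$.** Let $Y\subseteq X\cap K$ be an inclusion-minimal cut, and put $X'=(X\setminus\widehat Y)\cup\widehat{Y_I}$. Then $\operatorname{cost}(X')\le\operatorname{cost}(X)$, and $X'$ meets $S$.
- **Case B: $X\cap K$ is not a cut of $I$.** Let $Y=\{x\}$, and put $X'=X\setminus\widehat Y$. Then $\operatorname{cost}(X')<\operatorname{cost}(X)$.

We show that in both cases $G-X'$ has no hole. As $G$ is triangle-free, $X'$ is then a solution. In Case A this proves the lemma, and in Case B it contradicts the choice of $X$.

*Claim: If $y\in Y$ is adjacent to a hub $w$, then it is adjacent to every hub $u$ of the same type as $w$.*

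In Case B this is immediate, because $y$ lies on $C$. Consider Case A. Since $I$ is clean, the graph $G[R_I\cup\{w,u\}]$ is bipartite. It is also connected, and $w$ and $u$ have a common neighbor in it. Hence $y$ lies on the same side as the neighbors of $u$.

Let $K_1$ and $K_2$ be the components of $G[R_I]-Y$ that contain $p_a$ and $p_b$. They are distinct, and by the minimality of $Y$ both contain a neighbor of $y$. They contain $p_{a+1}$ and $p_{b-1}$, respectively, so both also contain a neighbor of $u$.

Suppose that $y$ is not adjacent to $u$. For $t=1,2$, take a shortest path in $G[K_t\cup\{y\}]$ from $y$ to a neighbor of $u$. Both paths have positive even length. Together with $u$ they form an induced cycle of length at least $6$ in $G[R_I\cup\{u\}]$. This contradicts the cleanness of $I$ and proves the claim.

Now suppose that $G-X'$ has a hole. Choose such a hole $H$ with $|H\cap X|$ minimum. Since $X$ is a solution, $H$ meets $X\setminus X'\subseteq\widehat Y$. Both $X$ and $X'$ are symmetric, so $\sigma(H)$ is also a hole of $G-X'$, and it has equally many vertices in $X$. Replacing $H$ by $\sigma(H)$ if necessary, we may assume that $H$ contains a vertex $y\in Y$. We apply Lemma 4.5 and refute both of its outcomes.

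*Outcome 1: the neighbors $w,w'$ of $y$ on $H$ are hubs of the same type.*

Write $H=y\,w\,h_1\,h_2\dots w'$. The vertex $h_2$ is adjacent to neither $w$ nor $y$. By Lemma 4.1, it is not a hub of the type opposite to that of $w$. By the claim, it is not a hub of the same type. So $h_2$ has at most two neighbors on $C$.

The hub $w$ has $\ell/2\ge4k+4$ neighbors on $C$, and $|X\cup X'|\le4k$. Hence $w$ has a neighbor $c$ on $C$ such that $c\notin X\cup X'\cup\{h_1\}$ and $c$ is not adjacent to $h_2$. Since $G$ is triangle-free, $c\,w\,h_1\,h_2$ is an induced path. The set
$$U=\{c\}\cup(H\setminus\{y,w,h_1\})$$
is connected, because $c$ is adjacent to $w'$. Lemma 2.1 gives a hole inside $(H\setminus\{y\})\cup\{c\}$. This hole avoids $X'$ and has fewer vertices in $X$ than $H$ has, a contradiction.

*Outcome 2: $H$ contains a path $Q\subseteq R_I$ through $y$ from level at most $a+3$ to level at least $b-3$.*

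In Case A, the set $R_{[a,a+3]}\cup Q\cup R_{[b-3,b]}$ is connected and contains $p_a$ and $p_b$. So it meets $Y_I$. Since $Y_I\subseteq K$, the path $Q$ meets $Y_I\subseteq X'$, a contradiction.

In Case B we have $y=x$, and $G[R_I]$ contains a path from $p_a$ to $p_b$ that avoids $X\cap K$. On this path, take the last vertex of level less than $a+30$ and the first later vertex of level greater than $b-30$. The vertices strictly between them form a path $Q'\subseteq K\setminus X$ that spans $(a+33,b-33)$.

Let $q_2,q_3,q_4$ be the first three vertices of $Q$. Their levels are at most $a+3$, $a+7$ and $a+11$, respectively. Let $q_1$ be the other neighbor of $q_2$ on $H$. Let $Q^-$ be the part of $Q$ from $q_4$ to the predecessor of $x$, and let $Q^+$ be the part of $Q$ after $x$.

The level of $x$ lies in $[a+60,b-60]$. Hence $Q^-$ spans $(a+33,a+56)$, and $Q^+$ spans $(b-56,b-33)$. The path $Q'$ spans both pairs. By Lemma 4.4, $Q'$ meets both $N[Q^-]$ and $N[Q^+]$.

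The set $H\setminus\{q_2,q_3,x\}$ consists of two paths: $Q^-$, and a path that contains $Q^+$ and $q_1$. Therefore
$$U=(H\setminus\{q_2,q_3,x\})\cup Q'$$
is connected. All levels on $Q'$ are at least $a+30$, so $Q'$ avoids $N[\{q_2,q_3\}]$. Lemma 2.1 gives a hole inside $(H\setminus\{x\})\cup Q'$. This hole avoids $X'$ and has fewer vertices in $X$ than $H$ has, again a contradiction.

Thus $G-X'$ has no hole, and the lemma follows. ∎

### 5.3 The Algorithm

*Proof of Theorem 3.2.* First assume that we are given a set $Z$ of at most $2k+2$ vertices such that $G-Z$ is chordal bipartite. We use a recursive search whose budget starts at $k$.

If the current graph is chordal bipartite, return the empty set. Otherwise, if the budget is $0$, report failure. In the remaining case compute the set $S$ of Lemma 5.1. For every $s\in S\cap D$, remove the orbit of $s$ from $G$, $D$ and $Z$, decrease the budget by one, and recurse. If some call succeeds, add the removed orbit to its result.

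Removing an orbit preserves the mirror and the property required of $Z$. By Lemma 5.1, the search finds a solution whenever there is one. The search tree has depth at most $k$ and degree $O(k^3)$, so the running time is $2^{O(k\log k)}n^{O(1)}$.

We obtain $Z$ by iterative compression. List the orbits as $O_1,\dots,O_t$, and let $G_j=G[O_1\cup\dots\cup O_j]$, with $\sigma$ and $D$ restricted accordingly. The empty set is a solution for $G_0$. Given a solution $X_{j-1}$ for $G_{j-1}$, put $Z=X_{j-1}\cup O_j$. Then $|Z|\le2k+2$, and $G_j-Z$ is chordal bipartite, so we can run the search on $G_j$. If it fails, then $G$ has no solution either, since a solution for $G$ restricts to one for $G_j$. Otherwise we continue with the solution found. There are at most $n$ rounds. ∎

## 6 Target Classes of Graphs

For a class $\mathcal C$ of graphs we consider the following problem.

> **$\mathcal C$ Vertex Deletion**
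>
> *Given:* A graph $G$ and an integer $k$.
>
> *Parameter:* The integer $k$.
>
> *Task:* Decide whether $G-X\in\mathcal C$ for some set $X$ of at most $k$ vertices.

### 6.1 Chordal Bipartite Graphs

**Theorem 6.1.** *Chordal Bipartite Vertex Deletion can be solved in time $2^{O(k\log k)}n^{O(1)}$.*

*Proof.* Apply Theorem 3.2 with the identity as mirror and $D=V(G)$. ∎

The input graph need not be bipartite. Bipartite inputs give a statement about matrices. A 0/1 matrix is *totally balanced* if the bipartite graph joining its rows and columns at the entries $1$ is chordal bipartite. Choosing $D$ appropriately, we can decide within the same time bound whether a matrix becomes totally balanced after deleting at most $k$ rows, at most $k$ columns, or at most $k$ of both together.

### 6.2 Strongly Chordal Graphs

A graph is *strongly chordal* if it is chordal and every even cycle of length at least six has a chord joining two vertices at odd distance along the cycle.

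For a graph $G$, let $B(G)$ be the bipartite graph with two vertices $v'$ and $v''$ for each vertex $v$ of $G$, in which $u'v''$ is an edge exactly if $u=v$ or $uv\in E(G)$.

**Proposition 6.1 (Farber [10]).** *A graph $G$ is strongly chordal if and only if its closed neighborhood matrix is totally balanced, that is, if and only if $B(G)$ is chordal bipartite.*

Deleting a vertex of $G$ deletes two vertices of $B(G)$ at the price of one. Theorem 6.1 alone therefore does not suffice, and this is the reason for allowing mirrors.

**Theorem 6.2.** *Strongly Chordal Vertex Deletion can be solved in time $2^{O(k\log k)}n^{O(1)}$.*

*Proof.* The map $\sigma$ that exchanges $v'$ and $v''$ for every $v$ is an automorphism of $B(G)$. Each $v'v''$ is an edge, so $\sigma$ is a mirror. The symmetric sets are the sets $\{v',v'' : v\in X\}$ with $X\subseteq V(G)$. Such a set has cost $|X|$, and deleting it from $B(G)$ leaves $B(G-X)$. By Proposition 6.1, it suffices to apply Theorem 3.2 to $B(G)$ and $\sigma$, with all vertices deletable. ∎

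## 7 Theoretical Comparison of Parameters

Let $\operatorname{db}(F)$ be the size of a smallest deletion backdoor of $F$ that consists of variables. Every forest is chordal bipartite. Hence $\operatorname{db}(F)$ is at most the number of variables that must be deleted to turn $I(F)$ into a forest, and Example 3.1 shows that it can be far smaller. The next proposition shows that Corollary 3.1 also covers formulas beyond the reach of other standard parameters.

**Proposition 7.1.** *Fix $t\ge2$. Let $p$ be the incidence treewidth, or the size of a smallest strong backdoor to one of the following classes: Horn formulas, 2-CNF formulas, or formulas of incidence treewidth at most $t$. Then neither of $\operatorname{db}$ and $p$ is bounded by a function of the other.*

*Proof.* Let $F_r$ consist of the clauses $x_1\vee\dots\vee x_{r+j}$ for $1\le j\le r$. Two clauses on a hole would have incomparable sets of variables, so $\operatorname{db}(F_r)=0$. Set any $s<r$ variables to false. All $r$ clauses survive, and they still share at least $r-s$ positive literals. The resulting incidence graph contains $K_{r-s,r}$ and has treewidth at least $r-s$. Thus $p(F_r)\ge r-t$ for each choice of $p$.

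Conversely, let $F'_r$ consist of $r$ copies of
$$(\neg x\vee\neg y)\wedge(\neg y\vee\neg z)\wedge(\neg z\vee\neg x)$$
on disjoint sets of variables. This formula is Horn and 2-CNF, and its incidence graph consists of $r$ disjoint holes. So $p(F'_r)\le2$, while $\operatorname{db}(F'_r)=r$. ∎

## 8 Summary and Future Work

We have shown that deletion backdoors to β-acyclicity can be detected in time $2^{O(k\log k)}n^{O(1)}$, which answers the question of [17]. Model counting is therefore fixed-parameter tractable in the size of a smallest such backdoor, without the backdoor being part of the input. The same algorithm solves vertex deletion to chordal bipartite graphs and to strongly chordal graphs.

Several questions remain. We do not know whether these detection problems have polynomial kernels, or whether they can be solved in time $2^{O(k)}n^{O(1)}$. Our argument does not cover edge deletion, because deleting an edge can create new holes. Finally, our results do not decide whether SAT can be solved in polynomial time on formulas of bounded β-hypertree width.
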